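\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GM}{\operatorname{GM}}
\newcommand{\eps}{\varepsilon}

\title{Rigidity of symplectic billiards integrable between two periodic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a centrally symmetric $C^2$ strongly-convex table is an ellipse as soon as its symplectic billiard map is integrable on the annulus of rotation numbers $[1/6,1/4]$, or on that of rotation numbers $[1/4,1/3]$. The theorem of Baracco, Bernardi and Nardi requires the whole of $(0,1/4]$ or of $[1/4,1/2)$. For tables with no symmetry, we show that integrability on $(0,1/3]$ gives the same conclusion. Both results are effective, with an absolute constant. They follow from a differential inequality for the mean action, valid on every foliated annulus, combined with the geometry of an invariant curve of $3$-periodic orbits.
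\end{abstract}

\section{Introduction}
Let $D$ be a convex planar domain. In the symplectic billiard of Albers and Tabachnikov \cite{AT}, a chord $xy$ of $D$ is followed by the chord $yz$ for which $xz$ is parallel to the tangent to $\partial D$ at $y$. Closed trajectories are therefore inscribed polygons of critical area. This rule defines an area-preserving twist map $T$ of a cylinder $\mathcal P$, whose two ends have rotation numbers $0$ and $1/2$. Throughout the paper, an \emph{invariant curve} is a simple, closed, not null-homotopic continuous curve in $\mathcal P$ preserved by $T$. A \emph{periodic curve} is an invariant curve all of whose points are periodic. For an ellipse, invariant curves foliate $\mathcal P$. The analogue of Birkhoff's conjecture asks whether any other table can have a foliated annulus.

The global results on this question descend from Bialy's adaptation \cite{B93} of Hopf's method, which shows that a Birkhoff billiard with fully foliated phase-space is a disc. Bialy and Mironov \cite{BM} then characterized ellipses among centrally symmetric Birkhoff tables by a foliation extending from the boundary to a curve of $4$-periodic orbits. Bialy also treated the region on the other side of this curve \cite{Baway}, and totally integrable outer billiards \cite{Bout}. For symplectic billiards, Baracco and Bernardi \cite{BB} proved that only ellipses have a fully foliated phase-space. The result closest to ours is due to Baracco, Bernardi and Nardi \cite{BBN}: \emph{a centrally symmetric $C^2$ strongly-convex table is an ellipse if it has a periodic curve $\delta$ of rotation number $1/4$ and one of the two components of $\mathcal P\setminus\delta$ is foliated by invariant curves}. Their proof reduces the problem to the integral over the whole cylinder computed in \cite{BB}, and they point out that this does not work for smaller regions.

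Under other hypotheses, Tsodikovich \cite{Ts} proved rigidity for rationally integrable tables close to an ellipse, and Bialy and Tsodikovich \cite{BT} for tables with a rotational symmetry of order at least $3$. We refer to \cite{BMs} for a survey. Recently, the preprints \cite{O1,O2} settled the near-boundary conjecture for smooth Birkhoff billiards. They concern the Euclidean reflection law, and we know of no symplectic counterpart.

Our first result replaces the half-cylinder of \cite{BBN} by a compact annulus, which covers one third of its rotation interval.

\begin{theorem}\label{sym}
Let $D$ be a centrally symmetric $C^2$ strongly-convex domain. Assume that $T$ has a periodic curve $\delta$ of rotation number $1/4$ and a periodic curve $\delta'$ of rotation number $1/6$ or $1/3$. If the annulus $\mathcal A$ between $\delta$ and $\delta'$ is foliated by invariant curves, then $\partial D$ is an ellipse.
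\end{theorem}

The second result needs no symmetry.

\begin{theorem}\label{gen}
Let $D$ be a $C^2$ strongly-convex domain. Assume that $T$ has a periodic curve of rotation number $1/3$. If the annulus $\mathcal A$ between this curve and the end of $\mathcal P$ of rotation number $0$ is foliated by invariant curves, then $\partial D$ is an ellipse.
\end{theorem}

An interior leaf of a foliation with rotation number $1/q$ is automatically periodic (Proposition \ref{leaf}). Hence Theorem \ref{sym} contains the theorem of \cite{BBN}, and Theorem \ref{gen} contains the foliation theorem of \cite{BB}.

We prove both statements in effective form, in the spirit of \cite{Beff,Baway}. Let $2\pi k$ be the centro-affine length of $\partial D$ about its Santal\'o point, see \eqref{k}. The number $k\in(0,1]$ is an affine invariant, and it equals $1$ only for ellipses. We write $|D|$ for the area of $D$ and $\Omega$ for the invariant area on $\mathcal P$.

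\begin{theorem}\label{eff}
There is an absolute constant $c_0>0$ with the following property. Let $D$, the periodic curves and $\mathcal A$ be as in Theorem \ref{sym} or in Theorem \ref{gen}, but do not assume that $\mathcal A$ is foliated. Then the points of $\mathcal A$ lying on no invariant curve form a set of $\Omega$-measure at least $c_0\,|D|\,(1-k)$.
\end{theorem}

We do not use the Hopf-type integral of \cite{BB,BBN}. Let $\beta(h)$ be the mean action on the invariant curve of rotation number $h/2\pi$, which is Mather's function up to sign. We show that on \emph{every} foliated annulus
\begin{equation}\label{ode}
\beta''+k^2\beta\ge 0 .
\end{equation}
Ellipses have $k=1$ and $\beta(h)=\mathrm{const}\cdot\sin h$, so the inequality is sharp. Sturm comparison turns \eqref{ode} into constraints on the two curves bounding the annulus. The geometry of a curve of $3$-periodic orbits then shows that these constraints force $k=1$. We note two consequences.

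\begin{corollary}\label{rat}
A centrally symmetric $C^2$ strongly-convex domain is an ellipse if it has a periodic curve for every rational rotation number in $[1/6,1/4]$, or for every rational rotation number in $[1/4,1/3]$.
\end{corollary}

\begin{corollary}\label{thin}
Let $D$ be a $C^2$ strongly-convex domain and let $J\subset(0,1/2)$ be an open interval, however short. Suppose that every rational $\rho\in J$ is the rotation number of a periodic curve with mean action $C\sin 2\pi\rho$, where $C$ does not depend on $\rho$. Then $\partial D$ is an ellipse.
\end{corollary}

We do not prove the conjecture for an arbitrary annulus. In particular, the case of $(0,1/2^n]$ with $n\ge3$, mentioned in \cite{BBN}, remains open. The following heuristic, which is not used below, explains our thresholds. To first order, the $n$-th harmonic of a perturbed circle destroys only curves of rotation number $p/n$. The two intervals of Theorem \ref{sym} are exactly the minimal ones in $(0,1/2)$ that detect both the harmonics $4$ and $6$. Likewise, $(0,1/3]$ is the smallest collar that detects the harmonic $3$. Smaller regions should therefore require higher-order resonances.

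Section \ref{DS} introduces the map and the quantities attached to an invariant curve. Section \ref{PER} studies periodic curves. Section \ref{TEC} proves \eqref{ode} with an error term, and Section \ref{END} contains the proofs of the statements above.

\section{The dynamical system}\label{DS}
Let $D$ be $C^2$ and strongly-convex, that is, with positive curvature. We put the origin at the Santal\'o point of $D$, which is the center when $D$ is centrally symmetric. Let $\gamma$ be a regular, counter-clockwise, $2\pi$-periodic $C^2$ parametrization of $\partial D$. In the symmetric case we take $\gamma(t+\pi)=-\gamma(t)$. Write $\omega=\det$, and let $t^*\in(t,t+2\pi)$ be the parameter at which the tangent is parallel to $\gamma'(t)$. The phase-space and the generating function are
$$\mathcal P=\{(t,s):\ t<s<t^*\}/(2\pi,2\pi)\mathbb Z,\qquad L(t,s)=\omega(\gamma(t),\gamma(s)).$$
We always work with lifts to $\mathbb R$, and subscripts of $L$ denote partial derivatives. We use the following facts from \cite[Section 2]{AT}.
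\begin{itemize}
\item[1.] $T(t_0,t_1)=(t_1,t_2)$ is a $C^1$ diffeomorphism of $\mathcal P$. It extends continuously to the closure, with $T(t,t)=(t,t)$ and $T(t,t^*)=(t^*,t+2\pi)$.
\item[2.] Orbits satisfy $L_2(t_{j-1},t_j)+L_1(t_j,t_{j+1})=0$. Equivalently,
\begin{equation}\label{law}
\gamma(t_{j+1})-\gamma(t_{j-1})=\lambda_j\gamma'(t_j),
\end{equation}
and $\lambda_j>0$ by convexity.
\item[3.] $L_{12}>0$ on $\mathcal P$, and $T$ preserves $\Omega=L_{12}\,dt\,ds$.
\item[4.] The dynamics commutes with affine maps of the plane.
\end{itemize}

Let $D^\circ$ be the polar body and set $\nu=\sqrt{\omega(\gamma',\gamma'')/\omega(\gamma,\gamma')}$. We define
\begin{equation}\label{k}
k=\frac1{2\pi}\int_0^{2\pi}\nu\,dt,\qquad
S=\frac{|D|}{\pi}=\frac1{2\pi}\int_0^{2\pi}\omega(\gamma,\gamma')\,dt,\qquad
S^*=\frac{|D^\circ|}{\pi}=\frac1{2\pi}\int_0^{2\pi}\frac{\omega(\gamma',\gamma'')}{\omega(\gamma,\gamma')^2}\,dt .
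\end{equation}
The Blaschke--Santal\'o inequality \cite[Chapter 10]{Sch} states that $|D||D^\circ|\le\pi^2$, with equality only for ellipses. Together with the Cauchy--Schwarz inequality it gives
\begin{equation}\label{BS}
k^2\le SS^*\le 1,\qquad\text{and $k=1$ only if $\partial D$ is an ellipse.}
\end{equation}

By Birkhoff's theorem \cite[Chapter I]{He}, an invariant curve is a Lipschitz graph $s=\Phi(t)$, and the Lipschitz constants are uniformly bounded for curves in a compact part of $\mathcal P$. We identify the curve with $\Phi$, which is the lift of an orientation-preserving circle homeomorphism. Its \emph{rotation angle} $h_\Phi$ is $2\pi$ times its rotation number, so that
\begin{equation}\label{rot}
|\Phi^n(t)-t-nh_\Phi|\le2\pi .
\end{equation}
Curves with different angles are disjoint, and they are ordered like their angles. For an invariant curve, and also for the boundary $\Phi=\id$, we put
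$$p_\Phi(t)=-L_1(t,\Phi(t))=L_2(\Phi^{-1}(t),t),\qquad c_\Phi=\frac1{2\pi}\int_0^{2\pi}p_\Phi\,dt .$$
The next proposition is standard in Aubry--Mather theory (see e.g.\ \cite{Si}). We include its short proof.

\begin{proposition}\label{cal}
Let $\Phi,\Psi$ be invariant curves or $\id$. There is a constant $a_\Phi$ such that
\begin{equation}\label{calib}
L(t,s)\le a_\Phi+\int_t^s p_\Phi\qquad(t\le s\le t^*),
\end{equation}
with equality exactly when $s=\Phi(t)$. Moreover:
\begin{itemize}
\item[(a)] Along every orbit on $\Phi$, the averages of $L(t_j,t_{j+1})$ tend to the \emph{mean action} $b_\Phi=a_\Phi+c_\Phi h_\Phi$. One has $b_\Psi\le a_\Phi+c_\Phi h_\Psi$.
\item[(b)] An orbit segment $t_0,\dots,t_n$ on $\Phi$ is the only maximizer of $\sum L(t_j,t_{j+1})$ among the sequences with the same $n$, $t_0$, $t_n$ and with $t_j\le t_{j+1}\le t_j^*$.
\item[(c)] If $\Phi\le\Psi$, the region between them has $\Omega$-measure $2\pi(c_\Phi-c_\Psi)$.
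\end{itemize}
\end{proposition}
\begin{proof}
The Lipschitz function $L(t,\Phi(t))-\int_t^{\Phi(t)}p_\Phi$ has zero derivative almost everywhere. Call its value $a_\Phi$. The derivative in $s$ of $L(t,s)-\int_t^sp_\Phi$ is $L_2(t,s)-L_2(\Phi^{-1}(s),s)$. Since $L_{12}>0$, it has the sign of $\Phi(t)-s$, and \eqref{calib} follows. Summing \eqref{calib} along a sequence gives (a) and (b). Integrating $L_{12}$ in $s$ gives (c).
\end{proof}

For the boundary we have $h_\id=b_\id=0$ and $c_\id=S$. For an invariant curve $b_\Phi>0$, because \eqref{law} gives
\begin{equation}\label{ell}
\ell_j:=L(t_{j-1},t_j)+L(t_j,t_{j+1})=\lambda_j\,\omega(\gamma(t_j),\gamma'(t_j))>0 .
\end{equation}

\section{Invariant curves of periodic orbits}\label{PER}
A periodic curve of rotation number $p/q$ satisfies $\Phi^q=\id+2\pi p$.

\begin{proposition}\label{uniq}
A periodic curve is the only invariant curve with its rotation number.
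\end{proposition}
\begin{proof}
Let $\Phi$ be periodic and let $h_\Psi=h_\Phi$. Proposition \ref{cal}(a), used in both directions, gives $b_\Psi=b_\Phi$. Sum \eqref{calib} for $\Psi$ over a period of any orbit of $\Phi$. The result reads $qb_\Phi\le qb_\Psi$, so every term is an equality. Hence $\Phi=\Psi$.
\end{proof}

The first part of the next proposition expresses the fact that $\partial D$ is a Radon curve, as in \cite{AT,BBN}.

\begin{proposition}\label{even}
Let $D$ be centrally symmetric.
\begin{itemize}
\item[(a)] If $\Phi$ is a periodic curve of rotation number $1/4$ and $R=b_\Phi$, then $c_\Phi=0$, $\max L=R$ and $S^*=S/R^2$.
\item[(b)] If $\Phi$ is a periodic curve of rotation number $1/6$, then $\Psi=\Phi^{-1}+\pi$ is a periodic curve of rotation number $1/3$, with $b_\Psi=b_\Phi$ and $c_\Psi=-c_\Phi$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Phi^q=\id+2\pi$ with $q\in\{4,6\}$. By symmetry $\Phi(\cdot+\pi)-\pi$ is an invariant curve with the same angle, so it equals $\Phi$ by Proposition \ref{uniq}. Then $\Phi^{q/2}-\pi$ is an increasing involution of $\mathbb R$, whence $\Phi^{q/2}=\id+\pi$.

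Put $\Psi=\Phi^{-1}+\pi$. We have $\gamma\circ\Psi-\gamma\circ\Psi^{-1}=\gamma\circ\Phi-\gamma\circ\Phi^{-1}$, so $\Psi$ is an invariant curve. Also $L(t,\Psi(t))=L(\Phi^{-1}(t),t)$ and $p_\Psi=-p_\Phi$. For $q=6$ we have $\Psi^3=\id+2\pi$, and (b) follows.

For $q=4$ we have $\Psi=\Phi$, so $p_\Phi=0$ and $a_\Phi=R$. Since $L(t,s+\pi)=-L(t,s)$, \eqref{calib} shows that $\max_{y\in D}\omega(x,y)=R$ for every $x\in\partial D$. Thus $D^\circ$ is $R^{-1}D$ rotated by a right angle, and $S^*=S/R^2$.
\end{proof}

We now express $k$, $S$ and $S^*$ through the triangles of a $3$-periodic curve. (Tables with such a family of triangles are also studied in \cite{Ka}.) For functions $F_j$ on $[0,2\pi]$ indexed by $j\in\mathbb Z/3$, write
$$\langle F\rangle=\frac1{6\pi}\int_0^{2\pi}(F_0+F_1+F_2)\,dt .$$
We shall need the convex function
$$g(V)=V^{-2}+2V-3=\frac{(1-V)^2(2V+1)}{V^2}\ge0\qquad(V>0).$$

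\begin{proposition}\label{tri}
Let $\Phi$ be a periodic curve of rotation number $1/3$, and scale $D$ so that $b:=b_\Phi=\sqrt3/2$. There are bounded measurable functions $u_j\ge0$ and $V_j>0$, with $V_0+V_1+V_2=3$, for which the following holds. If $v_j=(u_{j+1}+u_{j-1})/2$ and $U=\langle u\rangle=\langle v\rangle$, then
\begin{equation}\label{ids}
S=\langle uV\rangle,\quad S^*=\langle v/V^2\rangle,\quad k=\big\langle\sqrt{uv/V}\big\rangle,\quad c_\Phi=S-\tfrac32U,\quad S^*-S=\langle v\,g(V)\rangle .
\end{equation}
Moreover $2/5<S\le1$. If $L\le R$ everywhere, then
\begin{equation}\label{Vb}
R\ge b,\qquad \tfrac12(3-R/b)\le V_j\le R/b .
\end{equation}
\end{proposition}
\begin{proof}
Put $t_j=\Phi^j(t)$, $x_j=\gamma(t_j)$ and $E_j=x_{j+1}-x_{j-1}=\lambda_j\gamma'(t_j)$. These are Lipschitz functions of $t$, and a dot will denote $d/dt$. Summing the equality case of \eqref{calib} gives $\sum_j\omega(x_j,x_{j+1})=3b$. Expanding, we find $\omega(E_j,E_{j+1})=3b$ as well. Define $u_j$ and $V_j$ by
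$$\dot x_j=\frac{u_j}{\sqrt3}E_j,\qquad 2bV_j=\omega(x_j,E_j)=\omega(x_{j-1},x_j)+\omega(x_j,x_{j+1}).$$
Then $u_j\ge0$, $V_j>0$ and $\sum V_j=3$. Also $\omega(x_{j+1},x_{j+2})=b(3-2V_j)$. These formulas prove \eqref{Vb}.

From $\sqrt3\,\dot E_j=u_{j+1}E_{j+1}-u_{j-1}E_{j-1}$ we get $\omega(E_j,\dot E_j)=3v_j$. Evaluating $\gamma$ and its derivatives at $t_j$, we obtain almost everywhere
$$\omega(\gamma,\gamma')\,\dot t_j=u_jV_j,\qquad
\frac{\omega(\gamma',\gamma'')}{\omega(\gamma,\gamma')^2}\,\dot t_j=\frac{\omega(E_j,\dot E_j)}{\omega(x_j,E_j)^2}=\frac{v_j}{V_j^2},\qquad
\nu\,\dot t_j=\sqrt{\frac{u_jv_j}{V_j}},$$
and
$$p_\Phi(t_j)\,\dot t_j=\omega(x_{j+1},\dot x_j)=-\frac{u_j}{\sqrt3}\,\omega(x_{j+1},x_{j+2})=-\tfrac12u_j(3-2V_j).$$
Integration over a period gives the first four identities in \eqref{ids}. Since $\sum v_jV_j=\frac12\sum u_j(3-V_j)$, we have $2\langle vV\rangle=3U-S$, which gives the fifth.

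In particular $S\le S^*$, so $S\le1$ by \eqref{BS}. Finally, $D$ contains a triangle of area $3b/2$, so $S\ge3\sqrt3/(4\pi)>2/5$.
\end{proof}

\section{Three technical lemmas}\label{TEC}
This section proves \eqref{ode}. As in \cite{B93}, the starting point is that orbits on invariant curves have no conjugate points. We use this fact to bound the growth of long Jacobi fields from below, and we compare the bound with the spread of rotation numbers. Large-scale comparisons of this kind go back to the work of Burago and Ivanov \cite{BI} on tori. The Blaschke--Santal\'o inequality entered billiard rigidity in \cite{Bout}.

\begin{lemma}\label{seq}
Let $\Gamma_1,\Gamma_2,\dots$ be positive numbers with $\Gamma_n^2\ge\Gamma_{n+1}\Gamma_{n-1}+\Gamma_1^2$ for all $n\ge2$. Then $\Gamma_n\ge n\Gamma_1$ for all $n$.
\end{lemma}
\begin{proof}
Normalize $\Gamma_1=1$, so that all $\Gamma_n\ge1$. The ratios $\Gamma_{n+1}/\Gamma_n$ decrease, and if one of them were less than $1$ then $\Gamma_n$ would tend to $0$. Hence $d_n=\Gamma_{n+1}-\Gamma_n\ge0$. The hypothesis can be rewritten as
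$$d_n\le d_{n-1}-\frac{1-d_{n-1}^2}{\Gamma_{n-1}}.$$
Suppose that $d_m<1$ for some $m$. Then $d_n\le d_m$ for $n\ge m$, so $\Gamma_n=O(n)$. The harmonic series diverges, so $d_n\to-\infty$, a contradiction. Thus $d_n\ge1$ for all $n$.
\end{proof}

Let $\mathcal I$ be the union of all invariant curves. For a compact interval $J\subset(0,\pi)$, possibly a point, let $\mathcal I_J$ be the union of those with rotation angle in $J$. By \eqref{rot} and Property 1, these curves stay away from the ends of $\mathcal P$. By the uniform Lipschitz bound, $\mathcal I_J$ is therefore a compact invariant set.

\begin{lemma}\label{area}
If $B>0$ and $b_\Phi\le B$ for every invariant curve with $h_\Phi\in J$, then
$$\Omega(\mathcal I_J)\le2\pi k^2B\,|J| .$$
\end{lemma}
\begin{proof}
We may assume $\Omega(\mathcal I_J)>0$. Along the orbit of a point $(t_0,t_1)\in\mathcal I_J$ put
$$A_j=L_{12}(t_j,t_{j+1}),\qquad B_j=-L_{22}(t_{j-1},t_j)-L_{11}(t_j,t_{j+1}).$$
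By \eqref{law} we have $B_j=\lambda_j\,\omega(\gamma'(t_j),\gamma''(t_j))$. Comparison with \eqref{ell} gives
\begin{equation}\label{Bj}
B_j=\nu(t_j)^2\,\ell_j .
\end{equation}
The Jacobi equation is $A_{j-1}Y_{j-1}-B_jY_j+A_jY_{j+1}=0$. Take a solution with values in $\mathbb R^2$ and $A_0\,\omega(Y_0,Y_1)=1$. Then $A_j\,\omega(Y_j,Y_{j+1})=1$ for all $j$. As a function of $j$, the quantity $G_{i,j}=\omega(Y_i,Y_j)$ is the scalar solution with $G_{i,i}=0$ and $G_{i,i+1}=1/A_i$. Consequently
$$G_{i,j}=G_{0,j-i}\circ T^i,\qquad \frac{\partial t_n}{\partial t_1}=A_0G_{0,n},\qquad G_{0,2}=B_1G_{0,1}G_{1,2}.$$

\emph{Positivity.} For $n\ge2$, the number $A_0\cdots A_{n-1}G_{0,n}$ is the determinant of the symmetric tridiagonal matrix $M_n$ with diagonal $B_1,\dots,B_{n-1}$ and off-diagonal entries $-A_1,\dots,-A_{n-2}$. This matrix is minus the Hessian of the action with fixed ends, so $M_n\ge0$ by Proposition \ref{cal}(b). A nonzero vector in its kernel would have nonzero last entry. Extended by zero, it would be isotropic for $M_{n+1}\ge0$ and hence lie in its kernel, which the last row of $M_{n+1}$ forbids. Thus $G_{0,n}>0$ for all $n\ge1$.

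\emph{Lower bound.} For a positive continuous function $f$ on $\mathcal I_J$, let $\GM(f)$ be its geometric mean with respect to the normalized measure $\Omega|_{\mathcal I_J}$. It is multiplicative and $T$-invariant. It is at most the arithmetic mean, and this implies $\GM(f_1+f_2)\ge\GM(f_1)+\GM(f_2)$ when applied to $f_i/(f_1+f_2)$. Put $\Gamma_n=\GM(G_{0,n})$ and $N=\GM(\nu(t_0))$. The Pl\"ucker relation
$$G_{0,n}G_{1,n+1}=G_{0,n+1}G_{1,n}+G_{0,1}G_{n,n+1}$$
shows that $(\Gamma_n)$ satisfies the hypothesis of Lemma \ref{seq}. Hence $\Gamma_n\ge n\Gamma_1$.

By invariance of the measure and Proposition \ref{cal}(a), the mean of $L$ on $\mathcal I_J$ is at most $B$. So $\GM(\ell_1)\le2B$, and \eqref{Bj} gives
$$2\Gamma_1\le\Gamma_2=N^2\GM(\ell_1)\,\Gamma_1^2\le2BN^2\Gamma_1^2 .$$
Therefore $N^2\Gamma_n\ge n/B$. Passing to the arithmetic mean, we obtain
\begin{equation}\label{low}
\int_{\mathcal I_J}\nu(t_0)\nu(t_n)G_{0,n}\,d\Omega\ge\frac nB\,\Omega(\mathcal I_J).
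\end{equation}

\emph{Upper bound.} Fix $t_0$. By Proposition \ref{cal}(b), the map $t_1\mapsto t_n$ is injective on the corresponding slice of $\mathcal I_J$. By \eqref{rot}, its image lies in an interval of length $n|J|+4\pi$, over which $\nu$ has integral at most $k(n|J|+6\pi)$. Since $G_{0,n}\,d\Omega=(\partial t_n/\partial t_1)\,dt_1\,dt_0$, the left side of \eqref{low} is at most $2\pi k^2(n|J|+6\pi)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{sturm}
Let $\Phi_1$ be a periodic curve or $\id$, and let $\Phi_2>\Phi_1$ be a periodic curve. Denote their data by $h_i,b_i,c_i$. Let $\mathcal A$ be the open annulus between them and put
$$\eps=\frac1{2\pi}\,\Omega(\mathcal A\setminus\mathcal I).$$
There are a concave function $\beta$, with $\beta(h_\Phi)=b_\Phi$ whenever $h_\Phi\in[h_1,h_2]$, and a positive measure $\eta$ of mass $\eps$, such that
\begin{equation}\label{odeeps}
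\beta''+k^2\beta\ge-\eta\qquad\text{as measures on }[h_1,h_2].
\end{equation}
Moreover, if $w\ge0$ solves $w''+k^2w=0$ on $[h_1,h_2]$, then
\begin{equation}\label{wr}
\big(c_2w(h_2)-b_2w'(h_2)\big)-\big(c_1w(h_1)-b_1w'(h_1)\big)\ge-\eps\max w .
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal F$ consist of $\Phi_1$, $\Phi_2$ and the invariant curves with angle in $(h_1,h_2)$. By Proposition \ref{uniq}, $\mathcal A\cap\mathcal I$ is the union of the latter curves. Define on $\mathbb R$ the concave function
$$\beta(h)=\inf_{\Phi\in\mathcal F}\,(a_\Phi+c_\Phi h).$$
By Proposition \ref{cal}(a), for $\Phi\in\mathcal F$ we have $\beta(h_\Phi)=b_\Phi$, and $c_\Phi$ is the slope of a supporting line at $h_\Phi$. All slopes lie in $[c_2,c_1]$ by Proposition \ref{cal}(c). So $\beta$ has slope $c_1$ to the left of $h_1$ and slope $c_2$ to the right of $h_2$. Thus $\mu=-\beta''$ is a positive measure on $[h_1,h_2]$, of mass $c_1-c_2=\Omega(\mathcal A)/2\pi$. By concavity, $\beta\ge0$ on this interval.

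Let $m$ be the image of $(2\pi)^{-1}\Omega|_{\mathcal A\cap\mathcal I}$ under the rotation angle. Lemma \ref{area}, applied to short intervals, gives $m\le k^2\beta\,dh$. In particular $m$ has no atoms. If $\Phi,\Psi\in\mathcal F$ and $h_\Phi<h_\Psi$, every curve with intermediate angle lies between them, so
$$m([h_\Phi,h_\Psi])\le c_\Phi-c_\Psi\le\mu([h_\Phi,h_\Psi]).$$
Given a closed interval $J$, let $h_\Phi$ and $h_\Psi$ approach the infimum and the supremum of the angles attained in $J$. We get $m(J)\le\mu(J)$, and hence $m\le\mu$. The measure $\eta=\mu-m$ is therefore positive and has mass $\eps$, and \eqref{odeeps} follows.

To obtain \eqref{wr}, integrate \eqref{odeeps} against $w$ over $[h_1,h_2]$ and integrate by parts twice, using $\beta'(h_1-)=c_1$ and $\beta'(h_2+)=c_2$.
\end{proof}

\section{Proofs of the theorems}\label{END}
Theorems \ref{sym} and \ref{gen} follow from Theorem \ref{eff} and \eqref{BS}, so we prove Theorem \ref{eff}. In both cases there is a periodic curve of rotation number $1/3$; if $\delta'$ has rotation number $1/6$, we take the one given by Proposition \ref{even}(b). Denote its data by $b$ and $c$. We scale $D$ so that $b=\sqrt3/2$ and use the notation of Proposition \ref{tri}.

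Let $\eps$ be as in Lemma \ref{sturm}. Since $|D|\le\pi$, it is enough to prove
\begin{equation}\label{goal}
1-k\le C\eps
\end{equation}
when $\eps$ is smaller than an absolute constant. Here and below, $C$ denotes absolute constants. The reader interested only in Theorems \ref{sym} and \ref{gen} may take $\eps=0$.

\subsection{Centrally symmetric tables}
Put $R=b_\delta$, $z=k\pi/6$ and
$$Q=-2c=3U-2S=\langle u(3-2V)\rangle .$$
Apply \eqref{wr} with $w=\cos kx$ and with $w=k^{-1}\sin(z-kx)$, where $x=|h-\pi/2|\in[0,\pi/6]$. Both functions take values in $[0,1]$. By Proposition \ref{even}, for either choice of $\delta'$ we obtain $c\cos z+kb\sin z\ge-\eps$ and $b-R\cos z\ge-\eps$. Therefore
\begin{equation}\label{two}
Q\le\sqrt3\,k\tan z+3\eps,\qquad R\cos z\le b+\eps .
\end{equation}

\emph{Step 1: a priori bounds.} Since $\cos z\ge\sqrt3/2$ and $2/\sqrt3<1.155$, for small $\eps$ we have $R/b\le1.155$. Then \eqref{Vb} gives
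\begin{equation}\label{range}
0.92\le V_j\le1.155 .
\end{equation}
In particular $Q\ge0$ and $S\ge0.92\,U$. On the interval \eqref{range} we have $g\le0.06$, by convexity and evaluation at the endpoints. Proposition \ref{even}(a) and \eqref{ids} now give
$$R^{-2}=\frac{S^*}{S}\le1+\frac{0.06}{0.92}<1.066 .$$
By \eqref{two}, $\cos^2z\le1.066\,(b+\eps)^2<0.8$ for small $\eps$, that is, $\tan z>1/2$. Convexity of the tangent gives $\tan z\le k/\sqrt3$. We conclude that
\begin{equation}\label{apr}
k^2>\tfrac34,\qquad S=R\sqrt{SS^*}\ge bk>\tfrac34,\qquad 0\le Q\le1+3\eps .
\end{equation}

\emph{Step 2: an inequality between $k$ and $Q$.} On the interval \eqref{range},
$$\frac1{V(2-V)}=1+\frac{(1-V)^2}{V(2-V)}\le1+\frac5{12}\,g(V).$$
Indeed, this follows from $12V\le5(2-V)(2V+1)$, which is $10V^2-3V-10\le0$. The Cauchy--Schwarz inequality and \eqref{ids} yield
$$k^2\le\big\langle u(2-V)\big\rangle\Big\langle\frac{v}{V(2-V)}\Big\rangle\le(2U-S)\Big(U+\frac5{12}(S^*-S)\Big).$$
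Substituting $U=(Q+2S)/3$ and using $S^*\le1/S$, we find
\begin{align*}
9k^2&\le(2Q+S)\Big(Q+\frac{3S}4+\frac5{4S}\Big)\\
&=2Q^2+5Q+2-(1-S)\Big[\frac34(1+S)-\frac52\,Q\,\frac{1-S}S\Big].
\end{align*}
By \eqref{apr} the square bracket is positive, and $S\le1$. Hence
\begin{equation}\label{kQ}
9k^2\le2Q^2+5Q+2=9Q+2(1-Q)^2 .
\end{equation}

\emph{Step 3: conclusion.} Put $y=k^2$. The function $\sqrt3\,k^{-1}\tan(k\pi/6)$ is a power series in $y$ with positive coefficients, so it is convex in $y$. It equals $\pi/(2\sqrt3)<0.91$ at $y=0$ and $1$ at $y=1$. By \eqref{two},
$$Q\le Q_0+3\eps,\qquad\text{where }Q_0=y-0.09\,y(1-y).$$
The right side of \eqref{kQ} increases for $Q\ge0$, and $0\le1-Q_0\le1.09\,(1-y)$. Therefore
$$(1-y)\big[\,0.81\,y-2.38\,(1-y)\big]\le C\eps .$$
Since $y>3/4$, the square bracket is at least $1/80$. This proves \eqref{goal}.\hfill$\Box$

\subsection{General tables}
Here $h_1=b_1=0$, $c_1=S$ and $h_2=2\pi/3$. Put
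$$z=\frac{2\pi k}3,\qquad S_0=\frac{kb}{\sin z},\qquad \kappa=S_0\cos z .$$
Since $kb\le\sin z\le z$, we have $2/5<S_0\le1$ and $\kappa\ge-1/2$.

Apply \eqref{wr} with $w=k^{-1}\sin(z-kh)$ and with $w=k^{-1}\sin kh$. Both take values in $[0,2\pi/3]$. Dividing the results by $k^{-1}\sin z\ge b$, we get $S\le S_0+C\eps$ and $c\ge\kappa-C\eps$. By \eqref{ids} this reads
\begin{equation}\label{three}
S\le S_0+C\eps,\qquad \tfrac32U\le S-\kappa+C\eps .
\end{equation}
As $V_j<3$, we have $\frac32U\ge S/2>1/5$. So \eqref{three} gives $1/5\le1-\cos z+C\eps$. For small $\eps$ this forces $z>1/2$, and hence $k>1/5$.

H\"older's inequality and \eqref{ids} give
$$k=\big\langle u^{1/2}\,v^{1/4}\,(v/V^2)^{1/4}\big\rangle\le U^{3/4}(S^*)^{1/4}.$$
By \eqref{BS} and \eqref{three}, it follows that
$$k^4\le\frac{U^3}{S}\le\frac8{27}F(S)+C\eps,\qquad\text{where }F(s)=\frac{(s-\kappa)^3}{s}.$$
The derivative $F'(s)=(s-\kappa)^2(2s+\kappa)/s^2$ is nonnegative and uniformly bounded on $[2/5,2]$. So $F(S)\le F(S_0)+C\eps$. Using $\tan(z/2)\le\sqrt3\,k$, we compute
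$$\frac8{27}F(S_0)=\frac29k^2\,\frac{(1-\cos z)^3}{\sin^2z}=\frac49k^2\sin^2\frac z2\,\tan^2\frac z2\le\frac43k^4\sin^2\frac{\pi k}3 .$$
Finally, $1-\frac43\sin^2\frac{\pi k}3\ge1-\frac2{\sqrt3}\sin\frac{\pi k}3\ge\frac12(1-k)$. Thus $k^4(1-k)\le C\eps$, and \eqref{goal} follows because $k>1/5$. The proof of Theorem \ref{eff} is complete.\hfill$\Box$

\subsection{Foliations and periodic curves}
We first justify the comparison with \cite{BB,BBN} made in the Introduction.

\begin{proposition}\label{leaf}
Let $\Phi_-<\Phi_+$ be two leaves of a foliation by invariant curves, with $h_{\Phi_-}<2\pi/q<h_{\Phi_+}$. Then some leaf between them is a periodic curve of rotation number $1/q$.
\end{proposition}
\begin{proof}
For every $t_0$ we have $\Phi_-^q(t_0)<t_0+2\pi<\Phi_+^q(t_0)$. By continuity there is $t_1\in(\Phi_-(t_0),\Phi_+(t_0))$ whose orbit satisfies $t_q=t_0+2\pi$. The point $(t_0,t_1)$ lies on an invariant graph, so it is periodic and its leaf has angle $2\pi/q$.

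Two distinct leaves with this angle would enclose a set of positive area filled by such leaves. This contradicts Lemma \ref{area} with $J=\{2\pi/q\}$. So the leaf does not depend on $t_0$, and all its points are periodic.
\end{proof}

Leaves passing close to an end of $\mathcal P$ have rotation number close to $0$ or to $1/2$. Hence the hypothesis of \cite{BBN} provides the curve $\delta'$ of Theorem \ref{sym}, and a foliation of all of $\mathcal P$ provides the curve of Theorem \ref{gen}.

\begin{proof}[Proof of Corollaries \ref{rat} and \ref{thin}]
Suppose that every rational number in an interval with rational endpoints carries a periodic curve. Let $\mathcal A$ be the annulus between the two extreme curves. We claim that $\mathcal A\subset\mathcal I$.

Otherwise, pick a point of $\mathcal A\setminus\mathcal I$. Take the supremum of those periodic curves that pass below it and the infimum of those that pass above it. By compactness these are two distinct invariant curves, and by density of the rationals they have the same rotation number. If this number is rational, Proposition \ref{uniq} is contradicted. If it is irrational, we contradict the classical fact that an area-preserving twist map has at most one invariant curve with a given irrational rotation number \cite[Section 13.2]{KH}.

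Thus $\eps=0$, and Corollary \ref{rat} follows from Theorem \ref{eff}. In Corollary \ref{thin}, apply the claim to a subinterval of $J$. The function $\beta$ of Lemma \ref{sturm} is a positive multiple of $\sin h$ on a dense set, hence on the whole subinterval. Then \eqref{odeeps} gives $k\ge1$, and $\partial D$ is an ellipse by \eqref{BS}.
\end{proof}

\end{document}
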